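\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\overline{\Phi}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the Cram\'er-type moderate deviation theorem\\ for double index permutation statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Cram\'er-type moderate deviation theorem of Liu, Shao and Xu for double index permutation statistics (DIPS), under the same hypotheses, on the same range, and with a slightly better error term. The main observation is that the conditional variance of the exchangeable pair changes very little when two values of the permutation are swapped. It is therefore sub-Gaussian, and one application of Jensen's inequality replaces the term-by-term estimation of its exponentially weighted moments. The argument also gives a version under weaker boundedness conditions, which covers sparse statistics such as Chatterjee's rank correlation coefficient and the number of descents.
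\end{abstract}

\section{Introduction}
Let $\pi$ be uniformly distributed on the set $S_n$ of permutations of $[n]=\{1,\dots,n\}$. A double index permutation statistic (DIPS) is a sum
\[
\sum_{i,j}\xi(i,j,\pi(i),\pi(j)),
\]
where $\xi$ is a real array. The class contains the generalized correlation coefficients of \citet{daniels}, the Mann--Whitney--Wilcoxon statistic and the rank correlation of \citet{chatterjee}. A Berry--Esseen bound for general arrays is due to \citet{zhao}. Descents and inversions were treated by \citet{fulman}, and their joint distribution by \citet{fangrollin}.

A Cram\'er-type moderate deviation theorem controls the ratio of a tail probability to the normal tail $1-\Phi(z)$. Such theorems were obtained with Stein's method by \citet{raic}, \citet{cfs} and \citet{zhang}. For single index permutation statistics, see \citet{cfs}, \citet{fangkoike} and, with a skewness correction, \citet{lll}. The theorem for DIPS is due to \citet{lsx}, and theirs is the only earlier proof we know. They expand the conditional variance of an exchangeable pair into eight products and split these further. The second moment of each piece is then estimated under an exponential weight, using Taylor expansions and conditioning on as many as six values of $\pi$.

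Our aim is to prove their theorem without that computation. We never expand the conditional variance. We check that a swap changes it by $O(\delta^2)$, where $\delta$ is the bound in the hypotheses, so that it is sub-Gaussian by the inequality of \citet{maurey}. The weight produced by Stein's equation lies between $1$ and $e^{z^2/2}$, and by Jensen's inequality such a weight costs only a factor $1+z$. What remains is an upper bound for the moment generating function, which we prove directly. The only outside results used in the proof are the Azuma--Hoeffding inequality and textbook facts about the normal tail and Stein's equation.

Several ingredients are borrowed. The pair and the identity \eqref{eq:reg} are those of \citet{lsx}. The monotonicity argument in Lemma~\ref{lem:stein} comes from \citet{shaozhang} and \citet{zhang}. The reduction to the moment generating function, including the use of unit intervals behind \eqref{eq:slice}, follows \citet{cfs}. \citet{fangkoike} used concentration of the conditional variance under the original measure, through Wasserstein bounds; for single index statistics they obtained our rate with an additional logarithmic term. Lemma~\ref{lem:per} is a permanent bound of Br\'egman type (compare \citealp{soules}). We prove it by the random ordering argument of \citet{radha}, in the sampling form used by \citet{anari}.

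Section~\ref{sec:main} states the results and Section~\ref{sec:app} gives examples. Section~\ref{sec:proof} proves the main theorems. The examples and two classical lemmas are proved in Section~\ref{sec:other}.

\section{Main Results}\label{sec:main}
Call an array \emph{centered} if its sum over any one index is zero whenever the other indices are fixed. Throughout, $n\ge2$ and
\begin{equation}\label{eq:W}
W_n=L+Q,\qquad L=\sum_i a(i,\pi(i)),\qquad Q=\sum_{i\ne j}b(i,j,\pi(i),\pi(j)),
\end{equation}
where $a$ and $b$ are centered real arrays. The theorem of \citet{lsx} concerns statistics of this form with
\begin{equation}\label{eq:norm}
a\equiv0\qquad\text{or}\qquad\sum_{i,k}a(i,k)^2=n-1.
\end{equation}
Every DIPS takes this form after an affine change of variable; see \citet{zhao} and \citet[Proposition~2.1]{lsx}. We assume that, for some constant $K\ge1$,
\begin{equation}\label{eq:var}
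|\E W_n^2-1|\le K/\sqrt n,\qquad \E W_n^2\ge1/K.
\end{equation}
The letters $C$ and $C_1$ denote positive constants depending only on $K$, and $C$ may change at each occurrence.

\begin{theo}\label{thm:main}
Let $W_n$ satisfy \eqref{eq:W}--\eqref{eq:var}. Suppose that, for some $0<\delta<1$,
\begin{equation}\label{eq:lsx}
\begin{aligned}
&\max_{i,k}|a(i,k)|\le\delta,
&&\max_{i\in[n],\,\sigma\in S_n}\sum_j|b(i,j,\sigma(i),\sigma(j))|\le\delta,\\
&\max_{i,j,k,l}|b(i,j,k,l)|\le\delta,\quad
&&\max_{r,s\in\{1,2\}}\,\max_{i_r,k_s}\sum_{i_{3-r},\,k_{3-s}}|b(i_1,i_2,k_1,k_2)|\le\delta.
\end{aligned}
\end{equation}
For $\theta>0$ put
\[
\tau(\theta)=\max\{0\le t\le1/\delta:\ t^3\delta+\sqrt n\delta^3t^2+n\delta^3t^3+t\delta+t^2/n\le\theta\}.
\]
Then, for all $\theta>0$ and $0\le z\le\tau(\theta)$,
\begin{equation}\label{eq:main}
\begin{aligned}
\left|\frac{\p(W_n>z)}{1-\Phi(z)}-1\right|
&\le Ce^\theta(1+z^3)\sqrt n\delta^2\\
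&\le C_1e^\theta(1+z^2)(\sqrt n\delta^2+n\delta^3+n\delta^3z+\delta).
\end{aligned}
\end{equation}
\end{theo}

\begin{remark}
The second bound in \eqref{eq:main} is Theorem~2.1 of \citet{lsx}. The first improves on it when $z$ and $\sqrt n\delta$ are large. The summation indices in the last condition of \eqref{eq:lsx} are misprinted in that paper; we sum over the two indices that are not fixed. Their assumption $\E W_n^2=1+C_0/\sqrt n$ implies \eqref{eq:var} with $K$ depending only on $C_0$, unless $W_n\equiv0$. That case has to be excluded in any event, as one sees by taking $z=0$ and $\delta\to0$.
\end{remark}

Most of the proof uses only the following consequence of \eqref{eq:lsx}: for all $i,k\in[n]$ and $\sigma\in S_n$,
\begin{equation}\label{eq:weak}
|a(i,k)|\le\delta,\qquad
\sum_j|b(i,j,\sigma(i),\sigma(j))|\le\delta,\qquad
\sum_j|b(j,i,\sigma(j),\sigma(i))|\le\delta.
\end{equation}
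The third inequality follows from the last condition of \eqref{eq:lsx} with $r=s=2$.

\begin{theo}\label{thm:weak}
Let $W_n$ satisfy \eqref{eq:W}, \eqref{eq:var} and \eqref{eq:weak} for some $\delta>0$. Then, for all $z\ge0$,
\[
\left|\frac{\p(W_n>z)}{1-\Phi(z)}-1\right|\le C(1+z^3)\sqrt n\delta^2\exp(C\sqrt n\delta^2z^3).
\]
In particular, \eqref{eq:main} holds for $0\le z\le\tau(\theta)$ with $e^{C\theta}$ in place of $e^\theta$.
\end{theo}

\begin{remark}
The last condition of \eqref{eq:lsx} is restrictive, since it forces $\E|Q|\le2\delta$. When $\delta\to0$ it therefore rules out statistics with a non-negligible quadratic part, such as Chatterjee's coefficient. This is why we include Theorem~\ref{thm:weak}. For $\delta=O(n^{-1/2})$ it gives the error $O(1)(1+z^3)/\sqrt n$ on $0\le z\le n^{1/6}$, as for sums of i.i.d.\ variables.
\end{remark}

\section{Applications}\label{sec:app}
The examples considered by \citet{lsx} have product form, so we treat them together.

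\begin{theo}\label{thm:app}
Let $T=\sum_{i,j}c_{ij}d_{\pi(i)\pi(j)}$, where $|d_{kl}|\le1$ and all row and column sums of $(|c_{ij}|)$ are at most $1$. If $\Var T\ge\gamma n$ for some $\gamma>0$, then
\[
\left|\frac{\p(T-\E T>z\sqrt{\Var T})}{1-\Phi(z)}-1\right|\le C_\gamma\frac{1+z^3}{\sqrt n},\qquad 0\le z\le n^{1/6},
\]
where $C_\gamma$ depends only on $\gamma$.
\end{theo}

\subsection{Chatterjee's rank correlation coefficient}
For independent continuous variables, the coefficient has the law of $1-3\sum_{i<n}|\pi(i+1)-\pi(i)|/(n^2-1)$. This is an increasing affine function of $T$ when $c_{ij}=\ind\{j=i+1\}$ and $d_{kl}=-|k-l|/n$. The variance formula of \citet{qzhang} gives $\Var T=(n+1)(n-2)(4n-7)/(90n^2)$, so Theorem~\ref{thm:app} applies for $n\ge3$ with an absolute constant.

\subsection{Descents and inversions}
Take $d_{kl}=\ind\{k>l\}$. If $c_{ij}=\ind\{j=i+1\}$, then $T$ counts descents and has variance $(n+1)/12$. If $c_{ij}=\ind\{i<j\}/n$, then $nT$ counts inversions and has variance $n(n-1)(2n+5)/72$. In both cases Theorem~\ref{thm:app} applies with an absolute constant.

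\subsection{The Mann--Whitney--Wilcoxon statistic}
For sample sizes $n_1+n_2=n$, take $c_{ij}=\ind\{i\le n_1<j\}/n$ and $d_{kl}=\ind\{k<l\}$. Under the null hypothesis the statistic is $nT$, with variance $n_1n_2(n+1)/12$. Theorem~\ref{thm:app} applies uniformly as long as $n_1/n$ stays away from $0$ and $1$.

\section{Proof of main results}\label{sec:proof}
Subsection~\ref{sub:pair} collects the errors in Stein's identity into a bounded remainder and one sub-Gaussian variable. Subsection~\ref{sub:md} bounds the relative error in terms of the moment generating function, and the last two subsections estimate that function.

Write $W=W_n$, $a_{ik}=a(i,k)$, $b_{ijkl}=b(i,j,k,l)$ and
\[
\eps=\sqrt n\delta^2,\qquad h(t)=\E e^{tW},\qquad \Pb=1-\Phi,\qquad \phi=\Phi'.
\]
Let $\p_t$ be the probability measure with density $e^{tW}/h(t)$ with respect to $\p$, and let $\E_t$ be its expectation. Except in Subsection~\ref{sub:main}, we assume only \eqref{eq:W}, \eqref{eq:var} and \eqref{eq:weak}.

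\subsection{The exchangeable pair and its conditional variance}\label{sub:pair}
Let $\pi^{ij}$ be $\pi$ with the values at positions $i$ and $j$ swapped. Regarding random variables as functions of $\pi$, define
\[
X_{ij}=a_{i\pi(i)}+\sum_{s\notin\{i,j\}}b_{is\pi(i)\pi(s)},\qquad
D_{ij}=X_{ij}(\pi)-X_{ij}(\pi^{ij}),\qquad
\Delta_{ij}=W(\pi)-W(\pi^{ij}).
\]
Both $D_{ij}$ and $\Delta_{ij}$ change sign under the measure-preserving map $\pi\mapsto\pi^{ij}$. By \eqref{eq:weak}, $|X_{ij}|\le2\delta$, and the summands of $W$ involving a given position have total absolute value at most $3\delta$. Hence
\begin{equation}\label{eq:bounded}
|D_{ij}|\le4\delta,\qquad|\Delta_{ij}|\le12\delta.
\end{equation}
Since $a$ is centered in its second index and $b$ in its third,
\[
\sum_jD_{ij}=na_{i\pi(i)}+\sum_{s\ne i}\bigl\{(n-1)b_{is\pi(i)\pi(s)}+b_{is\pi(s)\pi(s)}\bigr\}.
\]
Sum over $i$, note that $D_{ii}=0$, and use the centering of $b$ in its first index. This gives
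\begin{equation}\label{eq:reg}
\frac1{n-1}\sum_{i\ne j}D_{ij}=W+R,\qquad
R=\frac1{n-1}\sum_i\bigl(a_{i\pi(i)}-b_{ii\pi(i)\pi(i)}\bigr),\qquad |R|\le4\delta.
\end{equation}
We use an upper and a lower version of the conditional variance:
\[
V_\pm=\frac1{2(n-1)}\sum_{i\ne j}(D_{ij}\pm8\delta)\Delta_{ij},\qquad
Y=\max\{|V_+-1|,\,|V_--1|\}.
\]

\begin{lem}\label{lem:stein}
If $f$ is an indefinite integral of a nonnegative nondecreasing function $g$, then
\begin{equation}\label{eq:sandwich}
\E\{V_-g(W)\}\le\E\{(W+R)f(W)\}\le\E\{V_+g(W)\}.
\end{equation}
In particular, $|\E\{(W+R)f(W)-g(W)\}|\le\E\{Yg(W)\}$.
\end{lem}

\begin{proof}
Fix $i\ne j$ and put $W'=W(\pi^{ij})$. Since $g$ is nondecreasing,
\[
|f(W)-f(W')-\Delta_{ij}g(W)|\le\Delta_{ij}\{g(W)-g(W')\}.
\]
By the sign change noted above, the right side has mean $2\E\{\Delta_{ij}g(W)\}$, and $D_{ij}\{f(W)-f(W')\}$ has mean $2\E\{D_{ij}f(W)\}$. As $|D_{ij}|\le4\delta$, it follows that
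\[
\bigl|2\E\{D_{ij}f(W)\}-\E\{D_{ij}\Delta_{ij}g(W)\}\bigr|\le8\delta\,\E\{\Delta_{ij}g(W)\}.
\]
Now sum over $i\ne j$ and apply \eqref{eq:reg}.
\end{proof}

Since $\E\Delta_{ij}=0$, taking $f(w)=w$ in \eqref{eq:sandwich} shows that $\E V_+=\E V_-=\E W^2+\E(RW)$. The crude bounds $|V_\pm|\le72n\delta^2$ and $|W|\le2n\delta$ then give $1/K\le\E W^2\le80n\delta^2$. Consequently
\begin{equation}\label{eq:scales}
\delta+n^{-1/2}\le C\eps,\qquad \eps\le Cn\delta^3,\qquad
|\E V_\pm-1|\le\frac K{\sqrt n}+4\delta\sqrt{1+K}\le C\eps.
\end{equation}
To control the fluctuations of $V_\pm$ we use Maurey's inequality, whose proof is recalled in Section~\ref{sec:other}.

\begin{lem}\label{lem:maurey}
If every swap changes $F:S_n\to\mathbb R$ by at most $c$, then $\E e^{s(F-\E F)}\le e^{nc^2s^2/2}$ for all real $s$.
\end{lem}

The next lemma is the key step.

\begin{lem}\label{lem:key}
Every swap changes $V_\pm$ by at most $C\delta^2$. Moreover,
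\begin{equation}\label{eq:subg}
\E e^{sY/\eps}\le e^{C(1+s^2)},\qquad s\ge0.
\end{equation}
\end{lem}

\begin{proof}
Fix $\pi$ and let $\rho=\pi^{pq}$. Both factors of $(D_{ij}\pm8\delta)\Delta_{ij}$ are at most $12\delta$ in absolute value. The first claim will therefore follow from
\begin{equation}\label{eq:second}
\sum_{i\ne j}|G_{ij}(\pi)-G_{ij}(\rho)|\le128n\delta\qquad\text{for }G=D\text{ and }G=\Delta.
\end{equation}
At most $4n$ pairs $(i,j)$ meet $\{p,q\}$, and by \eqref{eq:bounded} they contribute at most $96n\delta$.

For each of the other pairs the two swaps commute, and
\[
G_{ij}(\pi)-G_{ij}(\rho)=F(\pi)-F(\pi^{ij})-F(\rho)+F(\rho^{ij}),
\]
where $F$ is either $W$ or its partial sum $X_{ij}$. A summand of $F$ cancels from this expression unless it involves both a position in $\{i,j\}$ and a position in $\{p,q\}$. With $B_{uv}(\sigma)=|b_{uv\sigma(u)\sigma(v)}|+|b_{vu\sigma(v)\sigma(u)}|$, we obtain
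\[
|G_{ij}(\pi)-G_{ij}(\rho)|\le\sum_{\sigma\in\{\pi,\rho\}}\ \sum_{u\in\{i,j\}}\ \sum_{v\in\{p,q\}}\bigl\{B_{uv}(\sigma)+B_{uv}(\sigma^{ij})\bigr\}.
\]
We claim that each of these sixteen terms sums to at most $2n\delta$ over the pairs $(i,j)$ disjoint from $\{p,q\}$. By symmetry we may take $u=i$. Condition \eqref{eq:weak} gives $\sum_{i\ne v}B_{iv}(\sigma')\le2\delta$ for every $\sigma'\in S_n$, which settles the term $B_{iv}(\sigma)$. Averaging the same inequality over all $\sigma'$ with $\sigma'(v)=\sigma(v)$ settles the other term:
\[
\sum_{(i,j)}B_{iv}(\sigma^{ij})\le\sum_{i\ne v}\sum_{k\ne\sigma(v)}\bigl(|b_{ivk\sigma(v)}|+|b_{vi\sigma(v)k}|\bigr)\le2(n-1)\delta.
\]
These pairs thus contribute at most $32n\delta$, and \eqref{eq:second} is proved.

Since $n\delta^4=\eps^2$, Lemma~\ref{lem:maurey} and \eqref{eq:scales} give $\E e^{s(V_\pm-1)/\eps}\le e^{C|s|+Cs^2}$ for all real $s$. The variable $e^{sY/\eps}$ is at most the sum of four such exponentials, and \eqref{eq:subg} follows.
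\end{proof}

\subsection{A general moderate deviation bound}\label{sub:md}

\begin{prop}\label{prop:md}
For all $z\ge0$,
\[
\left|\frac{\p(W>z)}{\Pb(z)}-1\right|\le C\eps(1+z^3)M(z),\qquad\text{where } M(z)=\max_{0\le t\le z}e^{-t^2/2}h(t).
\]
\end{prop}

\begin{proof}
We use the Mills ratio bounds $\phi(x)\le(1+x)\Pb(x)\le C\phi(x)$ for $x\ge0$. Let
\[
f_z(w)=\frac{\Phi(\min\{w,z\})\,\Pb(\max\{w,z\})}{\phi(w)},\qquad g_z(w)=wf_z(w)+\Pb(z).
\]
The function $f_z$ is the usual solution of Stein's equation: it is continuous, and $f_z'(w)=g_z(w)-\ind\{w>z\}$ for $w\ne z$. The function $wf_z(w)$ is increasing \citep[Lemma~2.3]{cgs}, with limits $-\Pb(z)$ and $\Phi(z)$ at $-\infty$ and $+\infty$. So $g_z$ increases from $0$ to $1$.

Apply Lemma~\ref{lem:stein} to $f_z(w)+(w-z)_+$ with $g=g_z$, and to $(w-z)_+$ with $g=\ind\{w>z\}$. Subtracting, we get
\begin{equation}\label{eq:error}
|\p(W>z)-\Pb(z)|\le\E\bigl\{Y\bigl(g_z(W)+\ind\{W>z\}\bigr)\bigr\}+4\delta\,\E f_z(W).
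\end{equation}
Let $\bar w$ be the point of $[0,z]$ nearest to $w$, and put $\psi(w)=e^{\bar w^2/2}$. Then
\begin{equation}\label{eq:envelope}
f_z(w)+g_z(w)+\ind\{w>z\}\le Ce^{-z^2/2}\psi(w).
\end{equation}
Indeed, for $w>z$ the left side is bounded and $\psi(w)=e^{z^2/2}$. For $w\le z$ we have $f_z(w)\le C\Pb(z)\psi(w)$ and $g_z(w)\le zf_z(w)+\Pb(z)$, so the Mills ratio bound applies.

The probability density $\psi(W)/\E\psi(W)$ is at most $e^{z^2/2}$. By Jensen's inequality and \eqref{eq:subg}, with $s=1+z$,
\[
\exp\left(\frac s\eps\cdot\frac{\E\{Y\psi(W)\}}{\E\psi(W)}\right)\le e^{z^2/2}\,\E e^{sY/\eps}\le e^{Cs^2}.
\]
In other words,
\begin{equation}\label{eq:jensen}
\E\{Y\psi(W)\}\le C\eps(1+z)\,\E\psi(W).
\end{equation}
Finally, the integer $j=\lfloor\bar w\rfloor$ satisfies $jw-j^2/2\ge j\bar w-j^2/2\ge(\bar w^2-1)/2$. Hence
\begin{equation}\label{eq:slice}
\E\psi(W)\le\sqrt e\sum_{j=0}^{\lfloor z\rfloor}e^{-j^2/2}h(j)\le\sqrt e\,(1+z)M(z).
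\end{equation}
Since $\delta\le C\eps$, \eqref{eq:error}--\eqref{eq:slice} give $|\p(W>z)-\Pb(z)|\le C\eps(1+z)^2e^{-z^2/2}M(z)$. The proposition follows because $e^{-z^2/2}\le C(1+z)\Pb(z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}
We compare $L$ with a sum of independent variables by means of the following lemma, proved in Section~\ref{sec:other}.

\begin{lem}\label{lem:per}
Let $u\ge0$, and suppose that $0<p_{ik}\le1+u$ and $\sum_kp_{ik}=n$ for all $i$. Then $\E\prod_ip_{i\pi(i)}\le\prod_{m=1}^n(1+u/m)\le e^{u(1+\log n)}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second inequality in \eqref{eq:main} follows from $\eps\le Cn\delta^3$. For the first, by Proposition~\ref{prop:md}, it suffices to show that $h(t)\le Ce^{t^2/2+\theta}$ for $0\le t\le\tau(\theta)$. Every such $t$ satisfies $t\delta\le1$ and $\delta t^3+n\delta^3t^3\le\theta$.

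We first remove $Q$. Fix $i\ne j$ and consider the $n(n-1)$ events $\{\pi(i)=k,\pi(j)=l\}$, $k\ne l$. Any one of them is mapped bijectively onto any other by at most two swaps of values, and by \eqref{eq:bounded} these change $tW$ by at most $24$. Each event therefore has $\p_t$-probability at most $e^{24}/(n(n-1))$. The last condition of \eqref{eq:lsx} gives $\sum_{i,j,k,l}|b_{ijkl}|\le n^2\delta$, so $\E_t|Q|\le C\delta$. By Jensen's inequality,
\begin{equation}\label{eq:removeQ}
\E e^{tL}=h(t)\,\E_te^{-tQ}\ge h(t)e^{-t\E_tQ}\ge e^{-C}h(t).
\end{equation}

Next put $\mu_i=n^{-1}\sum_ke^{ta_{ik}}$. Since $a$ is centered, $\mu_i\ge1$. From \eqref{eq:norm} and the inequality $e^x\le1+x+x^2/2+|x|^3$ for $|x|\le1$,
\[
\sum_i\log\mu_i\le\Bigl(\frac{t^2}2+\delta t^3\Bigr)\frac1n\sum_{i,k}a_{ik}^2\le\frac{t^2}2+\delta t^3.
\]
Apply Lemma~\ref{lem:per} to $p_{ik}=e^{ta_{ik}}/\mu_i\le e^{t\delta}\le1+2t\delta$. Using $1+\log n\le3n^{1/3}$, and $6x\le x^3+6$ with $x=n^{1/3}t\delta$, we obtain
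\[
\log\E e^{tL}\le\frac{t^2}2+\delta t^3+2t\delta(1+\log n)
\le\frac{t^2}2+\delta t^3+n\delta^3t^3+6\le\frac{t^2}2+\theta+6.
\]
Together with \eqref{eq:removeQ}, this is the required bound on $h(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}
\begin{proof}
If $\eps z>1/2$, the relative error is at most $1/\Pb(z)\le C(1+z)e^{z^2/2}\le C\eps(1+z^3)e^{\eps z^3}$. So suppose that $\eps z\le1/2$, let $0\le t\le z$, and put $m(t)=(\log h)'(t)=\E_tW$. Lemma~\ref{lem:stein} with $f(w)=e^{tw}$ gives
\[
m(t)\le t+4\delta+t\,\E_tY.
\]
By Jensen's inequality, \eqref{eq:subg} and the bound $h(t)\ge e^{t\E W}\ge e^{-Ct}$,
\[
\frac t\eps\,\E_tY-tm(t)\le\log\E_te^{tY/\eps-tW}=\log\frac{\E e^{tY/\eps}}{h(t)}\le C(1+t^2).
\]
(The first step is the standard entropy inequality.) Combining the two displays yields
\[
(1-\eps t)(m(t)-t)\le C\eps(1+t^2).
\]
As $\eps t\le1/2$, integration gives $\log M(z)\le C\eps(z+z^3)\le C+C\eps z^3$, and Proposition~\ref{prop:md} proves the stated bound. The last assertion of the theorem follows from $\eps\le Cn\delta^3$.
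\end{proof}

\section{Proof of other results}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:app}}
\begin{proof}
A dot in place of an index denotes the average over that index. For a matrix $x$, put
\[
x'_i=x_{i\cdot}-x_{\cdot\cdot},\qquad x''_j=x_{\cdot j}-x_{\cdot\cdot},\qquad x^*_{ij}=x_{ij}-x_{i\cdot}-x_{\cdot j}+x_{\cdot\cdot}.
\]
The decomposition $x_{ij}=x_{\cdot\cdot}+x'_i+x''_j+x^*_{ij}$ is orthogonal, so
\[
T=n^2c_{\cdot\cdot}d_{\cdot\cdot}+\sum_i\eta_{i\pi(i)}+\sum_{i\ne j}c^*_{ij}d^*_{\pi(i)\pi(j)},\qquad
\eta_{ik}=n(c'_id'_k+c''_id''_k)+c^*_{ii}d^*_{kk}.
\]
The row and column sums of $(|c^*_{ij}|)$ are at most $4$, while $|d^*_{kl}|\le4$ and $|\eta_{ik}|\le24$. Replacing $\eta$ by $\eta^*$ changes the right side by a constant.

Let $s^2=\Var T$, and define $W$ by \eqref{eq:W} with $a_{ik}=\eta^*_{ik}/s$ and $b_{ijkl}=c^*_{ij}d^*_{kl}/s$. Then \eqref{eq:weak} holds with $\delta=96/\sqrt{\gamma n}$, and $(T-\E T)/s=W-\mu$ with $\mu=\E W$. Taking expectations in \eqref{eq:reg} gives $|\mu|\le4\delta$. Hence $\E W^2=1+\mu^2$ satisfies \eqref{eq:var} with $K$ depending only on $\gamma$.

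Theorem~\ref{thm:weak}, applied to $W$ for $x\ge0$ and to $-W$ (with a one-sided limit) for $x<0$, gives
\[
\p(W>x)=\Pb(x)\bigl\{1+O\bigl((1+|x|^3)/\sqrt n\bigr)\bigr\},\qquad-4\delta\le x\le n^{1/6}+4\delta,
\]
with constants depending only on $\gamma$. Take $x=z+\mu$. The Mills ratio bound gives $\Pb(z+\mu)/\Pb(z)=1+O((1+z)/\sqrt n)$, and the result follows.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:maurey} and \ref{lem:per}}
\begin{proof}[Proof of Lemma \ref{lem:maurey}]
Fix $\pi(1),\dots,\pi(m-1)$ and two unused values $k,l$. Swapping these values matches the completions with $\pi(m)=k$ to those with $\pi(m)=l$, so the two conditional means of $F$ differ by at most $c$. The martingale $\E\{F\mid\pi(1),\dots,\pi(m)\}$, $0\le m\le n$, thus has $n$ increments bounded by $c$. The claimed bound is the Azuma--Hoeffding inequality for this martingale.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:per}]
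Fix a linear order $\prec$ on the rows. Visit the rows in this order, and give row $i$ an unused column $k$ with probability proportional to $p_{ik}$. The probabilities of the possible outcomes $\sigma$ add up to one:
\begin{equation}\label{eq:sample}
\sum_{\sigma\in S_n}\prod_i\frac{p_{i\sigma(i)}}{N_i(\sigma)}=1,\qquad N_i(\sigma)=\sum_{j\succeq i}p_{i\sigma(j)}.
\end{equation}
Now fix $\sigma$ and choose the order uniformly at random, writing $\E_\prec$ for the average over orders. The number of rows $j\succeq i$ is uniform on $[n]$. Given that it equals $m$, the mean of $N_i(\sigma)$ is
\[
p_{i\sigma(i)}+\frac{m-1}{n-1}\,(n-p_{i\sigma(i)})=m+\frac{n-m}{n-1}\,(p_{i\sigma(i)}-1)\le m+u.
\]
By concavity, $\E_\prec\log N_i(\sigma)\le n^{-1}\sum_{m=1}^n\log(m+u)$. Jensen's inequality then gives
\[
\E_\prec\prod_iN_i(\sigma)^{-1}\ge\exp\Bigl(-\sum_i\E_\prec\log N_i(\sigma)\Bigr)\ge\prod_{m=1}^n(m+u)^{-1}.
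\]
Averaging \eqref{eq:sample} over the order, we get $\sum_\sigma\prod_ip_{i\sigma(i)}\le\prod_{m=1}^n(m+u)$. Divide by $n!$ and use $\sum_{m\le n}1/m\le1+\log n$.
\end{proof}

\end{document}
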